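\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\g}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\f}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The small curve limit]{A Short Proof of the Small Curve Limit for Planar Ideal Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lacave proved that ideal flows outside a curve which shrinks to a point converge to the solution of the Euler equations in the plane with a fixed point vortex. We give a short proof of this theorem. It rests on two inequalities whose constants do not depend on the shape of the obstacle, and it uses neither boundary estimates of conformal mappings nor compensated compactness. As a consequence, the curve need not be smooth and need not shrink homothetically.
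\end{abstract}

\maketitle

\section{Introduction}

This note concerns the trace left on a planar ideal flow by an obstacle of vanishing size. For a smooth obstacle, Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILN} found that only the circulation survives, in the form of a fixed point vortex. Lacave \cite{L12} reached the same conclusion for a smooth arc, although the velocity is then unbounded at the two end-points \cite{L09}. Our aim is to show that the end-points need not be examined at all.

We write $x^\perp=(-x_2,x_1)$, $\R^+=[0,\infty)$ and
\[ N(x)=\frac1{2\pi}\ln|x|,\qquad H(x)=\na^\perp N(x)=\frac{x^\perp}{2\pi|x|^2}. \]
An \emph{obstacle} is a compact connected set $\Ga\subset\R^2$, not reduced to a point, such that $\Pi=\R^2\setminus\Ga$ is connected. Every Jordan arc is an obstacle. Velocities and vorticities are extended by zero on $\Ga$.

\begin{definition}\label{def}
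Let $\om_0\in L^1\cap L^\infty(\R^2)$ and $\g\in\R$. A weak solution outside $\Ga$ with data $(\om_0,\g)$ is a pair $(u,\om)$, with $\om\in L^\infty(\R^+;L^1\cap L^\infty(\R^2))$, such that
\begin{equation}\label{transport}
\int_0^\infty\!\!\int_{\R^2}\om\,(\pd_t\f+u\cdot\na\f)\,dx\,dt+\int_{\R^2}\om_0\,\f(0,\cdot)\,dx=0
\end{equation}
for all $\f\in C_c^\infty(\R^+\times\R^2)$ and, for almost every $t$,
\begin{equation}\label{divcurl}
\begin{gathered}
\diver u=0\ \text{ and }\ \curl u=\om\ \text{ in }\Pi,\qquad u\to0\ \text{ at infinity},\\
u\text{ is tangent to $\Ga$ and has circulation $\g$ around $\Ga$.}
\end{gathered}
\end{equation}
\end{definition}

Tangency means that $u=\na^\perp\psi$ for a function $\psi$ tending to zero at $\Ga$. In accordance with Stokes' formula, the circulation is that of $u-H*\om$ along a circle enclosing $\Ga$. System \eqref{divcurl} is equivalent to the Biot-Savart law \eqref{biot}, which is the form in which it is used in \cite[Subsection 2.3]{L12}. For the existence of solutions, which is not at issue here, see \cite{L09,GVL}.

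\begin{theorem}\label{main}
Let $\g\in\R$, and let $\om_0\in L^1\cap L^\infty(\R^2)$ vanish near the origin. Let $\Ga_\e$ be obstacles such that $r_\e:=\max_{x\in\Ga_\e}|x|\to0$ as $\e\to0$, and let $(u^\e,\om^\e)$ be any weak solution outside $\Ga_\e$ with data $(\om_0,\g)$. Then, as $\e\to0$,
\begin{itemize}
\item[(a)] $u^\e\to u$ strongly in $L^p_\loc(\R^+\times\R^2)$ for $1\le p<2$;
\item[(b)] $\om^\e\rightharpoonup\om$ weak-$*$ in $L^\infty(\R^+\times\R^2)$;
\item[(c)] $(u,\om)$ is the only pair with $\om\in L^\infty(\R^+;L^1\cap L^\infty(\R^2))$ which satisfies \eqref{transport} and
\begin{equation}\label{limit}
\diver u=0\ \text{ and }\ \curl u=\om+\g\delta_0\ \text{ in }\R^2,\qquad u\to0\ \text{ at infinity}.
\end{equation}
\end{itemize}
\end{theorem}

The main theorem of \cite{L12} (Theorem 1.4 in the arXiv version) is the case where $p=1$, $\om_0$ has compact support and $\Ga_\e=\e\Ga$ for a smooth arc $\Ga$. That paper also contains a separate result on obstacles collapsing to a fixed curve, which we do not discuss; see \cite{GVL} for later work in that direction.

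The proof in \cite{L12} starts from the behavior of $DT$ and $D^2T$ at the end-points, where $T$ is the Riemann mapping of $\Pi$. It then estimates the pieces of the Biot-Savart integral, the support of the vorticity and the time derivative of the stream function, and ends with the Aubin-Lions and Div-Curl Lemmas. We replace these steps by two inequalities. If $u$ solves \eqref{divcurl}, $r=\max_\Ga|x|$ and $1<p<2$, then
\begin{gather}
\int_\Pi\bigl|u\cdot\na\ln(|T|-|T|^{-1})\bigr|\,dx\le\frac\pi2\,\|\om\|_{L^1},\label{flux}\\
\|u-H*\om-\g H\|_{L^p(\R^2)}\le c_p\,r^{\frac2p-1}\bigl(|\g|+2\|\om\|_{L^1}\bigr).\label{compare}
\end{gather}
The first shows that the obstacle cannot create vorticity. The second removes the obstacle from the problem, and what remains is an elementary limit in the whole plane.

Several of the ideas have antecedents. The effect of an obstacle is represented by a vortex sheet in \cite{L09,ADL}, and the description of this sheet by harmonic measures (Lemma \ref{balayage}) is classical potential theory \cite{Ran}. Comparison with the whole plane velocity $H*\om$ is the strategy followed for perforated domains in \cite{BLM}. In \cite{LZ,HZ}, pointwise bounds on the derivative of $|T|$ along the flow keep trajectories away from the boundary, under geometric assumptions. We have not met the integrated bound \eqref{flux}, which needs no such assumption, in the literature. Since it uses a Riemann mapping, our proof is limited to one obstacle. For several smooth obstacles we refer to \cite{Lop,LLN,GS}.

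Section \ref{sec2} contains two lemmas on the Green's function. The vorticity and the velocity are estimated in Section \ref{sec3}, and the limit is taken in Section \ref{sec4}. Besides textbook results, we use only the renormalization lemma of DiPerna and Lions, as does \cite{L12}. That paper takes the uniqueness for \eqref{divcurl} from \cite{ILN}, and the uniqueness in (c) from \cite{LM}. To be self-contained, we prove both in the Annexe, which is followed by a list of notations.

\section{Conformal mapping}\label{sec2}

In this section we fix an obstacle $\Ga$ and a function $\om\in L^1\cap L^\infty(\R^2)$ vanishing on $\Ga$. Since $H\in L^{3/2}+L^3$, the field $H*\om$ is continuous and tends to zero at infinity. We also recall that
\begin{equation}\label{plane}
\|H*\om\|_{L^\infty}\le\|\om\|_{L^1}+\|\om\|_{L^\infty},\qquad
\|\na(H*\om)\|_{L^q}\le Cq\|\om\|_{L^q}
\end{equation}
for $2\le q<\infty$, the second bound being the Calder\'on-Zygmund inequality.

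\subsection{Biot-Savart law}\

We identify $\R^2$ with $\C$. The Riemann mapping theorem gives a biholomorphism $T:\Pi\to\{|z|>1\}$ such that $T(x)/x$ has a finite nonzero limit at infinity. As $T$ is a homeomorphism, $|T(x)|\to1$ when $x\to\Ga$. We need nothing else about $T$. For $x,y\in\Pi$ we set
\[ g(x)=\frac1{2\pi}\ln|T(x)|,\qquad G(x,y)=\frac1{2\pi}\ln\frac{|T(x)-T(y)|}{|1-T(x)\overline{T(y)}|}, \]
and we extend both functions by zero for $x\in\Ga$. Then $g$ is continuous and nonnegative. By the identity
\begin{equation}\label{identity}
|1-z\bar\zeta|^2-|z-\zeta|^2=(|z|^2-1)(|\zeta|^2-1),
\end{equation}
the same holds for $-G(\cdot,y)$ on $\R^2\setminus\{y\}$. The solution of \eqref{divcurl} is given by the classical law (see the Annexe)
\begin{equation}\label{biot}
u(x)=\int_\Pi\na_x^\perp G(x,y)\,\om(y)\,dy+\alpha\na^\perp g(x),\qquad\alpha=\g+\int_\Pi\om.
\end{equation}

\begin{lemma}\label{balayage}
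There are probability measures $\nu_y$ on $\Ga$, for $y\in\Pi\cup\{\infty\}$, such that
\[ \na^\perp g=H*\nu_\infty,\qquad\na_x^\perp G(\cdot,y)=H(\cdot-y)-H*\nu_y\qquad\text{in }\R^2. \]
\end{lemma}

\begin{proof}
Let $h$ be either $g$ or $N(\cdot-y)-G(\cdot,y)$. In the second case the singularity at $y$ is removable, because $T'(y)\ne0$. Thus $h$ is continuous on $\R^2$ and harmonic in $\Pi$, and $h=N+O(1)$ at infinity. Since $g$ and $-G(\cdot,y)$ are nonnegative and vanish on $\Ga$, the function $h$ satisfies the sub-mean value inequality on small circles centered on $\Ga$. Hence $h$ is subharmonic on $\R^2$, and $\nu=\Delta h$ is a nonnegative measure carried by $\Ga$.

The function $h-N*\nu$ is harmonic on $\R^2$ and equals $(1-\nu(\Ga))N+O(1)$ at infinity. It is therefore bounded on one side, hence constant by Liouville's theorem. This gives $\nu(\Ga)=1$ and $\na^\perp h=H*\nu$.
\end{proof}

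In particular $g$ and $G(\cdot,y)$ belong to $W^{1,1}_\loc(\R^2)$, so their gradients vanish almost everywhere on $\Ga$. Even if $\Ga$ has positive area, \eqref{biot} thus holds almost everywhere in $\R^2$, and it reads
\begin{equation}\label{sheet}
u=H*\om+\alpha\,H*\nu_\infty-\int_\Pi(H*\nu_y)\,\om(y)\,dy.
\end{equation}

\subsection{Flux across the level lines of $|T|$}\

Let $\ell=\ln(|T|-|T|^{-1})$. This function is smooth in $\Pi$, and it tends to $-\infty$ at $\Ga$ and to $+\infty$ at infinity. As $\na^\perp g\cdot\na\ell=0$, inequality \eqref{flux} follows from \eqref{biot} and the next lemma.

\begin{lemma}\label{lemflux}
For every $y\in\Pi$, $\displaystyle\int_\Pi|\na_x^\perp G(x,y)\cdot\na\ell(x)|\,dx=\frac\pi2$.
\end{lemma}

\begin{proof}
Multiplying $T$ by a constant of modulus one, we may assume that $T(y)=\sigma>1$. We write $T(x)=se^{i\theta}$, $a=s-1/s$ and $b=\sigma-1/\sigma$, so that $\ell=\ln a$. The integrand is the absolute value of the Jacobian of $x\mapsto(G,\ell)$. In the coordinates $(a,\theta)$, the integral therefore becomes
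\[ I=\int_0^\infty\!\!\int_{-\pi}^\pi|\pd_\theta G|\,d\theta\,\frac{da}a. \]
By \eqref{identity},
\[ G=\frac1{4\pi}\ln\Bigl(1-\frac{(s^2-1)(\sigma^2-1)}{1+s^2\sigma^2-2s\sigma\cos\theta}\Bigr), \]
which is even in $\theta$ and increasing on $[0,\pi]$. Hence, for $s\neq\sigma$,
\[ \int_{-\pi}^\pi|\pd_\theta G|\,d\theta=2\,G\Big|_{\theta=0}^{\theta=\pi}
=\frac1\pi\ln\frac{(s+\sigma)(s\sigma-1)}{|s-\sigma|(s\sigma+1)}=\frac1\pi\ln\frac{a+b}{|a-b|}. \]
Setting $a=b\xi$ and using the symmetry $\xi\mapsto1/\xi$, we find
\[ I=\frac2\pi\int_0^1\ln\frac{1+\xi}{1-\xi}\,\frac{d\xi}\xi=\frac4\pi\sum_{k\ge0}\frac1{(2k+1)^2}=\frac\pi2.\qedhere \]
\end{proof}

\section{{\it A priori} estimates}\label{sec3}

\subsection{Vorticity estimate}\

Definition \ref{def} gives no bound on $\om^\e$ which is uniform in $\e$. To obtain one, we use the following standard consequence of the commutator lemma \cite[Lemma II.1]{DL}.

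\begin{lemma}[DiPerna and Lions]\label{renorm}
Let $U\subset\R^2$ be open, and let $u\in L^\infty(\R^+;W^{1,1}_\loc(U))$ be divergence free. If bounded functions $\om$ and $\om_0$ satisfy \eqref{transport} for all $\f\in C_c^\infty(\R^+\times U)$, then so do $\beta(\om)$ and $\beta(\om_0)$, for every $\beta\in C^1(\R)$.
\end{lemma}

In \cite{L12} this is invoked on the whole plane, although the velocity jumps across the curve. We need it only in $\Pi$, because \eqref{flux} takes care of the boundary.

\begin{proposition}\label{vorticity}
Any weak solution outside an obstacle satisfies, for almost every $t$,
\[ \|\om(t)\|_{L^1}\le\|\om_0\|_{L^1},\qquad\|\om(t)\|_{L^\infty}\le\|\om_0\|_{L^\infty}. \]
\end{proposition}

\begin{proof}
On a compact subset of $\Pi$, the fields $H*\nu_y$ and their gradients are bounded uniformly in $y$. By \eqref{sheet} and \eqref{plane}, Lemma \ref{renorm} applies with $U=\Pi$.

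Fix $\chi\in C_c^\infty(\R;[0,1])$ equal to $1$ near $0$. The functions $\Phi_n=\chi(\ell/n)$ belong to $C_c^\infty(\Pi)$ and tend to $1$ pointwise in $\Pi$. For a nonnegative $\beta\in C^1(\R)$ and almost every $t$,
\[ \int_\Pi\beta(\om(t))\Phi_n=\int_\Pi\beta(\om_0)\Phi_n+\frac1n\int_0^t\!\!\int_\Pi\beta(\om)\,\chi'(\ell/n)\,u\cdot\na\ell. \]
Since $\beta(\om)$ is bounded, the last term is $O(t/n)$ by \eqref{flux}. Fatou's lemma gives $\int_\Pi\beta(\om(t))\le\int_\Pi\beta(\om_0)$. The choice $\beta(s)=\max(|s|-\|\om_0\|_{L^\infty},0)^2$ yields the second bound. The choice $\beta(s)=\sqrt{s^2+\delta^2}-\delta$, which increases to $|s|$ as $\delta\downarrow0$, yields the first.
\end{proof}

\subsection{Velocity estimate}\

\begin{proposition}\label{velocity}
Inequality \eqref{compare} holds with a constant $c_p$ depending only on $p\in(1,2)$.
\end{proposition}

\begin{proof}
For $z\in\R^2$ we have $|H(x-z)-H(x)|=|z|/(2\pi|x||x-z|)$, which belongs to $L^p(\R^2)$ as a function of $x$. By rotation and scaling,
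\[ \|H(\cdot-z)-H\|_{L^p}=c_p|z|^{\frac2p-1}. \]
Averaging in $z$, we get $\|H*\nu-H\|_{L^p}\le c_p\,r^{\frac2p-1}$ for every probability measure $\nu$ on $\Ga$. Now \eqref{sheet} can be written
\[ u-H*\om-\g H=\alpha\,(H*\nu_\infty-H)-\int_\Pi(H*\nu_y-H)\,\om(y)\,dy. \]
We conclude by Minkowski's inequality, since $|\alpha|\le|\g|+\|\om\|_{L^1}$.
\end{proof}

\section{Passing to the limit}\label{sec4}

We now prove Theorem \ref{main}. Consider any sequence $\e\to0$.

\subsection{Strong compactness for the velocity}\

Let $v^\e=H*\om^\e$. By Propositions \ref{vorticity} and \ref{velocity} and by \eqref{plane}, $v^\e$ is bounded in $L^\infty(\R^+\times\R^2)$ and
\begin{equation}\label{remainder}
u^\e-v^\e-\g H\to0\quad\text{in }L^\infty(\R^+;L^p(\R^2)),\qquad1<p<2.
\end{equation}
In particular $u^\e\om^\e$ is bounded in $L^\infty(\R^+;L^1_\loc(\R^2))$. We modify $\om^\e$ on a null set of times so that it is weakly continuous in $t$. For each $\f\in C_c^\infty(\R^2)$, equation \eqref{transport} shows that $t\mapsto\int\om^\e(t)\f$ is Lipschitz, uniformly in $\e$. Ascoli's theorem, a diagonal extraction and Proposition \ref{vorticity} then give a subsequence such that
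\[ \om^\e(t)\rightharpoonup\om(t)\quad\text{weakly in }L^q(\R^2),\quad\text{for all }t\ge0\text{ and }1<q<\infty. \]
The limit $\om$ inherits the bounds of Proposition \ref{vorticity}. As $\om^\e$ is uniformly bounded, (b) holds along this subsequence.

Since $H(x-\cdot)\in L^{3/2}+L^3$, the weak convergence implies that $v^\e(t,x)\to(H*\om(t))(x)$ for every $(t,x)$. By dominated convergence and \eqref{remainder}, we obtain (a) along the subsequence, with
\[ u=H*\om+\g H. \]

\subsection{The asymptotic vorticity equation}\

This field $u$ satisfies \eqref{limit}. As $u^\e$ converges strongly in $L^1_\loc$ and $\om^\e$ converges weak-$*$ in $L^\infty$, we can pass to the limit in \eqref{transport}. Hence $(u,\om)$ solves the system in (c). This system has at most one solution (Proposition \ref{unique}). The limit therefore depends neither on the sequence nor on the subsequence, and the whole family converges. Theorem \ref{main} is proved.\qed

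\begin{remark}
The vanishing of $\om_0$ near the origin serves only for uniqueness. Without it, every sequence $\e\to0$ still has a subsequence along which (a) and (b) hold, with a limit satisfying \eqref{transport} and \eqref{limit}.
\end{remark}

\section*{Annexe}
\setcounter{equation}{0}\setcounter{theorem}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

The two facts proved here are known, and neither involves $\e$.

\subsection*{Equivalence of \eqref{divcurl} and \eqref{biot}}\

Let $u$ be given by \eqref{biot}. Formula \eqref{sheet} shows that $u$ has the required divergence, curl and decay, and that its circulation is $\alpha-\int\om=\g$. Letting $x\to\infty$ identifies the constant in the proof of Lemma \ref{balayage}, and gives
\[ 0\le-G(x,y)=N*\nu_y(x)+g(y)-N(x-y)\le C+\ln^+\frac1{|x-y|} \]
for $x$ in a bounded set. By Vitali's convergence theorem, the stream function $\int G(\cdot,y)\om(y)\,dy+\alpha g$ tends to zero at $\Ga$. So $u$ solves \eqref{divcurl}.

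Conversely, let $d$ be the difference of the stream functions of two solutions. It is harmonic in $\Pi$ and tends to zero at $\Ga$. Its gradient tends to zero at infinity and has no flux through large circles. The Laurent expansion of $\pd_1d-i\pd_2d$ then shows that $d$ extends harmonically to $\infty$, and $d=0$ by the maximum principle.

\subsection*{Uniqueness for the limit system}\

This result goes back to Marchioro \cite{Mar} and to Lacave and Miot \cite{LM}. The first step below uses Marchioro's idea of taking the stream function as a Lyapunov function. The second is the energy argument of Yudovich \cite{Yud}.

\begin{proposition}\label{unique}
Let $\om_0\in L^1\cap L^\infty(\R^2)$ vanish on $B(0,r_0)$, where $0<r_0<1$. Then \eqref{transport} and \eqref{limit} have at most one solution with $\om\in L^\infty(\R^+;L^1\cap L^\infty(\R^2))$.
\end{proposition}

\begin{proof}
By Liouville's theorem, \eqref{limit} means that $u=v+\g H$ with $v=H*\om$. Both $\om$ and $u\om$ belong to $L^\infty(\R^+;L^1)$. We may thus test \eqref{transport} with smooth functions of $x$ which are bounded together with their gradient, such as the components of $H*\zeta$ for $\zeta\in C_c^\infty(\R^2)$. This gives, in the sense of distributions,
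\begin{equation}\label{vt}
v(t)=H*\om_0-\int_0^t\na^\perp P(s)\,ds,\quad P(s,x)=\int\na N(x-y)\cdot(u\om)(s,y)\,dy.
\end{equation}
We fix $\tau>0$ and work on $[0,\tau]$.

\medskip
{\bf First step: if $\g\ne0$, then $\om=0$ on $[0,\tau]\times B(0,r_1)$ for some $r_1>0$.}

Choose $\psi_0$ with $\na^\perp\psi_0=H*\om_0$, and let $\psi=\psi_0-\int_0^tP$. Then $\na^\perp\psi=v$ is bounded and, for $0<|x|\le1$,
\[ |\pd_t\psi|=|P|\le C+C\int_{|y|<2}\frac{dy}{|x-y||y|}\le C(1-\ln|x|). \]
So $\psi$ is bounded and locally Lipschitz on $Q=[0,\tau]\times\{0<|x|\le1\}$. For a large constant $A$, the function $L=A-\ln|x|-2\pi\psi/\g$ satisfies $L\ge1-\ln|x|$ on $Q$. Hence $\pd_tL\le\kappa L$ on $Q$ for some $\kappa>0$. Moreover $\na^\perp L=-2\pi u/\g$, so that $u\cdot\na L=0$. Therefore $\Lambda=e^{-\kappa t}L$ satisfies
\[ \pd_t\Lambda+u\cdot\na\Lambda\le0\quad\text{a.e. in }Q, \]
and $\Lambda\to+\infty$ as $x\to0$, uniformly in $t$.

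Let $\lambda$ be the maximum of $\Lambda$ on $Q\cap\{|x|\ge r_0\}$. Let $\eta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\lambda]$ and to $1$ on $[\lambda+1,\infty)$. We set $\f=\eta(\Lambda)$, extended by zero for $|x|>1$. This function is Lipschitz, vanishes for $|x|\ge r_0$, equals $1$ on some ball $B(0,r_1)$, and satisfies $\pd_t\f+u\cdot\na\f\le0$.

By Lemma \ref{renorm}, $\om^2$ solves the transport equation in $\R^2\setminus\{0\}$. Lipschitz test functions are admissible by mollification, and we take $\f(t,x)(1-\chi(|x|/\delta))$, with $\chi$ as in the proof of Proposition \ref{vorticity}. Since $H(x)\cdot x=0$ and $v$ is bounded, the term containing $\chi'$ is $O(\delta)$. Letting $\delta\to0$, we get for almost every $t\le\tau$
\[ \int_{B(0,r_1)}\om^2(t)\le\int\om^2(t)\f(t)\le\int\om_0^2\,\f(0)=0. \]

\medskip
{\bf Second step: energy estimate.}

Let $\om_1,\om_2$ be two solutions, and let $r_1$ be suitable for both (take $r_1=1$ if $\g=0$). Let $\tilde H$ be the product of $H$ by a smooth radial function which vanishes near $0$ and equals $1$ outside $B(0,r_1)$. Then $u_i\om_i=(v_i+\g\tilde H)\om_i$. We set $w=v_1-v_2$ and $b=v_1+\g\tilde H$. These fields are bounded and divergence free, and \eqref{plane} gives $\|\na b\|_{L^q}\le Cq$ for $q\ge2$. We have
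\[ E:=u_1\om_1-u_2\om_2=b\curl w+w\,\om_2\in L^\infty(0,\tau;L^2). \]
By \eqref{vt}, $w(t)=-\int_0^t\mathbb P(E^\perp)$, where $\mathbb P=\na^\perp\Delta^{-1}\curl$ is the orthogonal projection of $L^2$ onto divergence free fields. Thus $w\in L^\infty(0,\tau;H^1)$, and $Y=\|w\|_{L^2}^2$ is Lipschitz with $Y(0)=0$. Using $w\cdot w^\perp=0$ and $(\curl w)w^\perp=(w\cdot\na)w-\frac12\na|w|^2$, we find
\[ Y'=2\int(\curl w)\,w^\perp\cdot b=-2\int w\cdot(w\cdot\na)b. \]
H\"older's inequality gives
\[ Y'\le2\|\na b\|_{L^q}\|w\|_{L^\infty}^{2/q}\,Y^{1-1/q}\le Cq\,Y^{1-1/q}, \]
with $C$ independent of $q\ge2$. Hence $Y(t)\le(Ct)^q$, and letting $q\to\infty$ shows that $Y=0$ for $t\le1/(2C)$. Finitely many repetitions give $w=0$, and so $\om_1=\om_2$, on $[0,\tau]$.
\end{proof}

\section*{List of notations}

\subsection*{Domains:}\

$\Ga$ and $\Ga_\e$ are obstacles, and $\Pi=\R^2\setminus\Ga$.

$r=\max_\Ga|x|$ and $r_\e=\max_{\Ga_\e}|x|$.

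\subsection*{Functions:}\

$N=\frac1{2\pi}\ln|x|$, and $H=\na^\perp N$ is the Biot-Savart kernel of the plane.

$T$ maps $\Pi$ conformally onto $\{|z|>1\}$, and $\ell=\ln(|T|-|T|^{-1})$.

$G$ is the Green's function of $\Pi$, and $g=\frac1{2\pi}\ln|T|$.

$\nu_y$ is the harmonic measure on $\Ga$ seen from $y$ (Lemma \ref{balayage}).

\end{document}
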